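\documentclass[letterpaper,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Esp}{E_{\mathrm{sp}}}
\newcommand{\Rcr}{R_{\mathrm{cr}}}
\newcommand{\Pe}{\bar{P}_{\mathrm{e}}}
\newcommand{\Pfb}{\bar{P}_{\mathrm{e,fb}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{The Exact Order of the Error Probability with Feedback\\ for Almost Every Discrete Memoryless Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the smallest error probability of fixed-length feedback codes for almost every discrete memoryless channel, at all but finitely many rates between the critical rate and capacity. It is $n^{-(1+\rho)\Gamma/2}e^{-n\Esp(R)}$, where $\Esp$ is the sphere-packing exponent, $\rho=|\Esp'(R)|$, and $\Gamma$ is given by a single-letter formula. Without feedback the same expression holds with $\Gamma=1$. We give a necessary and sufficient condition for $\Gamma>1$ and show that almost every channel meets it. Thus feedback, which does not change the order of the error probability on symmetric channels, typically reduces it by a power of the blocklength. The optimal scheme retunes Gallager's bound after every output and plays bold throughout. The matching converse is obtained from a submartingale that is indifferent to the encoder's choice of input.
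\end{abstract}

\section{Introduction}

A sender conveys one of $e^{nR}$ messages in exactly $n$ uses of a known discrete memoryless channel (DMC), and sees each output before choosing the next input. How much is this feedback worth? It does not increase the capacity~\cite{Shannon}. Between the critical rate and capacity it does not increase the error exponent either. Dobrushin~\cite{Dobrushin} proved this for symmetric channels. The asymmetric case stayed open for decades, because Haroutunian's bound~\cite{Haroutunian} exceeds the sphere-packing exponent there. It was settled by Nakibo\u{g}lu~\cite{Nak1,Nak2}, who completed an argument sketched by Augustin~\cite{Augustin}. The converse in~\cite{Nak1} locates the error probability to within a factor $\exp(O(n^{2/3}\log n))$.

Much more is known for symmetric channels. Altu\u{g} and Wagner~\cite{AWsym} showed that in the nonsingular case the optimal error probability has order $n^{-(1+\rho)/2}e^{-n\Esp(R)}$, with or without feedback. One might conclude that feedback is useless at high rates. Wagner, Shende, and Altu\u{g}~\cite{WSA} showed that this is not always so. Their timid/bold codes steer the variance of the information density and thereby improve the second-order coding rate. But the method needs several capacity-achieving input distributions with different variances, which almost no channel has. They also proved that no second-order gain is possible for the other channels of positive dispersion. This leaves open whether feedback helps a \emph{typical} channel at a fixed high rate, and by how much.

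We answer both questions. For almost every DMC, and all but finitely many rates between the critical rate and capacity, the optimal error probability with feedback has order
\[
n^{-(1+\rho)\Gamma/2}\,e^{-n\Esp(R)}
\]
for an explicit $\Gamma>1$. It is smaller, by a power of $n$, than that of every code without feedback.

Here is the mechanism. Gallager's bound has a free parameter, which a code without feedback must fix in advance. With feedback it can be chosen afresh after every output. When $\tau$ channel uses remain, the logarithm of the bound is nearly a parabola in this parameter, with curvature proportional to $\tau$. The next output adds a linear function with a random slope of mean zero. Moving to the new vertex saves an amount proportional to the variance of that slope divided by $\tau$, and these savings add up to a multiple of $\log n$. The encoder is therefore a gambler who is paid for volatility, and it should always play bold.

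The slope is the change in the receiver's estimate of the information density. Below capacity, the letters of an asymmetric channel give the information density different drifts. Some statistic of the outputs therefore moves the estimate by itself, with a standard deviation $\beta$. The information density also has a noise component, with standard deviation $\gamma$, which the encoder learns through feedback. The encoder can disclose this noise by slightly biasing its inputs, and it can choose which statistic of the outputs carries the disclosure. If it chooses the statistic that is already moving the estimate, the two contributions add in amplitude. The variance is then $(\beta+\gamma)^2$, and the cross term $2\beta\gamma$ is the main source of the gain.

The same letter-dependent drift is what makes converses difficult for asymmetric channels. We use an auxiliary output distribution that tracks the drift. It is tuned so that, to second order, a certain Gaussian kernel has the same expected growth under every useful input letter.

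Several ingredients have precedents. Viewing a feedback code as a controlled random walk whose variance should be steered is the idea of~\cite{WSA}. Choosing inputs according to a message's current likelihood, and analyzing the code with Gallager-type potentials, goes back to Zigangirov~\cite{Zig}; see also~\cite{NZ}. Disclosing past noise by linear feedback is due to Schalkwijk and Kailath~\cite{SK}. Our converse starts from the meta-converse~\cite{PPV} and handles rare excursions with Augustin's subblocks~\cite{Augustin,Nak1}.

Section~\ref{sec:results} states four theorems, and Sections~\ref{sec:ach}--\ref{sec:generic} prove them in order. The Appendix contains three lemmas that reduce statements about codes to statements about a single controlled walk.

\section{Notation, definitions and statement of the results}
\label{sec:results}

\subsection{Notation}
The channel $W$ has finite alphabets $\X$ and $\Y$ and capacity $C>0$. Logarithms are natural. The letter $K$ denotes a finite positive constant that depends only on $W$ and $R$ and may change from line to line. The same applies to the constants in $O(\cdot)$ and $\Theta(\cdot)$.

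A \emph{strategy} assigns an input to each output history. For a strategy that produces $x_1,x_2,\dots$ along $y^t$, we write $W^t(y^t)=\prod_{i\le t}W(y_i|x_i)$, and likewise for other kernels. A feedback code assigns a strategy to each of $M=\lceil e^{nR}\rceil$ messages. The smallest average error probability at blocklength $n$ is $\Pfb(n,R)$ with feedback and $\Pe(n,R)$ without it.

\subsection{Definitions}
Let
\[
E_0(\rho,P)=-\log\sum_y\Big(\sum_xP(x)W(y|x)^{1/(1+\rho)}\Big)^{1+\rho},\qquad E_0(\rho)=\max_PE_0(\rho,P),
\]
and $\Esp(R)=\sup_{\rho\ge0}[E_0(\rho)-\rho R]$. The critical rate $\Rcr$ is the rate above which the supremum can be restricted to $\rho\le1$. For $\alpha\in(0,1)$, let $P_\alpha$ attain $E_0(1/\alpha-1)$, and put
\begin{gather*}
\psi(\alpha)=\alpha E_0(1/\alpha-1),\qquad
q_\alpha(y)=\Big(e^{\psi(\alpha)}\sum_xP_\alpha(x)W(y|x)^\alpha\Big)^{1/\alpha},\\
V_\alpha(y|x)=e^{\psi(\alpha)}W(y|x)^\alpha q_\alpha(y)^{1-\alpha}.
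\end{gather*}
The distribution $q_\alpha$ does not depend on the choice of $P_\alpha$, and $P_\alpha V_\alpha=q_\alpha$. The necessary and sufficient optimality conditions of \cite[Theorem~5.6.5]{Gallager} read
\begin{equation}\label{eq:kkt}
\sum_yV_\alpha(y|x)\ge1\quad\text{for all $x$, with equality if }P_\alpha(x)>0 .
\end{equation}
Let $\X_\alpha$ be the set of inputs for which equality holds. Consider two conditions on a rate $R\in(\Rcr,C)$.
\begin{itemize}
\item[(R1)] The function $E_0(\rho)-\rho R$ has a unique maximizer $\rho\ge0$, and $0<\rho<1$.
\item[(R2)] With $s=1/(1+\rho)$, the rows $V_s(\cdot|x)$, $x\in\X_s$, are linearly independent, and $P_s$ is positive on $\X_s$.
\end{itemize}
Write $P,q,V,E$ for $P_s,q_s,V_s,\Esp(R)$. Unless we say otherwise, expectations refer to $(X,Y)$ with law $P(x)V(y|x)$, so that $Y\sim q$. When $V(y|x)>0$, define the centered information density
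\[
\iota(x,y)=\log\frac{W(y|x)}{q(y)}-\E\log\frac{W(Y|X)}{q(Y)} .
\]

Let $\F\subset L^2(q)$ be the space of functions of the form $\E[k(X)|Y=\cdot\,]$. Its orthogonal complement consists of the functions $h$ with $\E[h(Y)|X]=0$. By (R2),
\begin{equation}\label{eq:solve}
\text{every function of $x\in\X_s$ equals $\E[h(Y)|X=x]$ for a unique $h\in\F$.}
\end{equation}
Let $f\in\F$ satisfy $\E[f(Y)|X]=\E[\iota|X]$. Let $g$ be the projection of $\E[\iota|Y=\cdot\,]$ onto $\F^\perp$. Define $\omega$ by
\[
\iota(x,y)=f(y)+g(y)+\omega(x,y).
\]
All three terms have mean zero. Moreover $\E[g|X]=\E[\omega|X]=0$ and $\E[fg]=\E[\omega g]=0$. Put
\[
\beta^2=\E f^2,\qquad \sigma^2=\E g^2,\qquad \gamma^2=\E\omega^2,\qquad
J=\gamma^2+\frac{\sigma^2}{s}-\frac{\beta^2}{1-s},
\]
with $\beta,\sigma,\gamma\ge0$. Lemma~\ref{lem:local} below shows that $J=-(1+\rho)^3E_0''(\rho)$. We have $\gamma=0$ exactly when $\iota$ is a function of $Y$ alone, that is, when $(P,W)$ is singular in the sense of~\cite{AWrc}.

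\begin{definition}
A rate $R\in(\Rcr,C)$ is \emph{regular} if (R1) and (R2) hold, $\gamma>0$, and $J>0$. At a regular rate,
\begin{equation}\label{eq:Gamma}
\Gamma=\sup_{u\ge\gamma}\ \frac{(\beta+u)^2+\sigma^2}{J+u^2-\gamma^2}.
\end{equation}
\end{definition}

If $\beta=0$, the ratio is $(u^2+\sigma^2)/(u^2+\sigma^2/s)$, so $\Gamma=1$. If $\beta>0$, the ratio is $1+2\beta/u+O(u^{-2})$ for large $u$, so $\Gamma>1$ and the supremum is attained. In that case $u$ will denote a maximizer, and $S=J+u^2-\gamma^2$. Differentiating the ratio gives
\begin{equation}\label{eq:foc}
\Gamma u\ge\beta+u,\quad\text{with equality if }u>\gamma .
\end{equation}

\subsection{Statement of results}

\begin{theorem}[Achievability]\label{thm:ach}
If $R$ is regular, then for all sufficiently large $n$,
\[
\Pfb(n,R)\le K\,n^{-(1+\rho)\Gamma/2}\,e^{-n\Esp(R)} .
\]
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:ach}.\end{IEEEproof}

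No feedback scheme improves on this by more than a constant factor.

\begin{theorem}[Converse]\label{thm:conv}
If $R$ is regular, then for all sufficiently large $n$,
\[
\Pfb(n,R)\ge K^{-1}\,n^{-(1+\rho)\Gamma/2}\,e^{-n\Esp(R)} .
\]
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:conv}.\end{IEEEproof}

\begin{remark}
If $\sigma=0$, as for every channel with binary input and binary output, then $u=\gamma$ is optimal and
\[
\Gamma=\frac{(\gamma+\beta)^2}{\gamma^2-\beta^2(1+\rho)/\rho}.
\]
Consider the Z-channel with crossover probability $1/2$ at $\rho=1/2$, which corresponds to $R\approx0.153$ nats. Numerically, $\beta\approx0.104$, $\gamma\approx0.610$ and $\Gamma\approx1.50$. Feedback changes the prefactor from $n^{-0.75}$ to about $n^{-1.12}$.
\end{remark}

The next result compares the two problems.

\begin{theorem}[When feedback reduces the order of the error probability]\label{thm:gain}
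If $R$ is regular, then
\[
\frac{\Pfb(n,R)}{\Pe(n,R)}=\Theta\big(n^{-(1+\rho)(\Gamma-1)/2}\big).
\]
The ratio tends to zero if and only if $\beta>0$. This happens if and only if the divergences $D(V(\cdot|x)\|q)$, $x\in\X_s$, are not all equal.
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:gain}.\end{IEEEproof}

Finally, regularity and a strict gain are both the rule.

\begin{theorem}[Feedback helps on almost every channel]\label{thm:generic}
Let $|\X|,|\Y|\ge2$. For Lebesgue-almost every $W$, all but finitely many rates in $(\Rcr,C)$ are regular and have $\Gamma>1$.
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:generic}.\end{IEEEproof}

We do not identify the constant factor. We also do not treat singular channels, the exceptional rates, or rates below $\Rcr$.

\section{Proof of Theorem~\ref{thm:ach}}
\label{sec:ach}

\subsection{Preliminaries}
Put $p^*=f/(1-s)-g/s$. Then $\iota-(1-s)p^*=\omega+g/s$ has zero conditional mean given $X$, and
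\begin{equation}\label{eq:Jid}
\E[(\iota-(1-s)p^*)^2]-(1-s)\E[(p^*)^2]=J .
\end{equation}

\begin{lemma}\label{lem:local}
(i) Suppose (R2) holds at $s$. Then it holds for $\alpha$ near $s$, with $\X_\alpha=\X_s$. The function $\psi$ is analytic there, and $\psi''(s)=-J$.

(ii) If $R$ is regular, then whenever $V(y|x)>0$,
\begin{equation}\label{eq:tilt}
W=Ve^{-E+(1-s)\iota},\qquad q=Ve^{-R-s\iota}.
\end{equation}

(iii) If $R$ is regular, the function $G(\alpha)=\alpha E+(1-\alpha)R-\psi(\alpha)$ satisfies
\[
G(\alpha)=\tfrac12J(\alpha-s)^2+O(|\alpha-s|^3),\qquad G(\alpha)\ge(\alpha-s)^2/K\quad\text{on }(0,1).
\]
Consequently, for $|T|\le\tau/K$,
\begin{equation}\label{eq:legendre}
\inf_\alpha[(\alpha-s)T+\tau G(\alpha)]\ge-\frac{T^2}{2J\tau}-\frac{K|T|^3}{\tau^2}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
(i) By linear independence, $P\mapsto\sum_y(\sum_xP(x)W(y|x)^\alpha)^{1/\alpha}$ has a positive definite Hessian on the distributions over $\X_s$. The implicit function theorem gives an analytic stationary point $P_\alpha$. It is optimal because the strict inequalities in \eqref{eq:kkt} persist.

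Let $h=\partial_\alpha\log q_\alpha$ at $\alpha=s$. Then $\E h=0$ and $\E[\partial_\alpha^2\log q_\alpha]=-\E h^2$. Differentiating $\sum_yV_\alpha(y|x)=1$ for $x\in\X_s$ gives $\psi'(s)=-\E\log(W/q)$ and $\E[\iota+(1-s)h|X]=0$. Differentiating $P_\alpha V_\alpha=q_\alpha$ gives $sh-\E[\iota|Y]\in\F$. Hence $h=-p^*$. Differentiating the first identity twice and averaging over $X$ gives
\[
-\psi''(s)=\E[(\iota+(1-s)h)^2]-(1-s)\E h^2=J.
\]

(ii) The condition $R=E_0'(\rho)$ gives $R=\psi(s)-s\psi'(s)$ and $E=\psi(s)+(1-s)\psi'(s)$. Substitute these in the definition of $V$.

(iii) The expansion follows from (i) and the formulas just found. With $\rho'=1/\alpha-1$ we have $G(\alpha)=\alpha[E-E_0(\rho')+\rho'R]$, which is positive for $\alpha\ne s$ by (R1). As $\alpha\to1$ it tends to $E>0$. For $R'\in(\Rcr,R)$ we have $\psi(\alpha)\le\alpha\Esp(R')+(1-\alpha)R'$, so $\liminf_{\alpha\to0}G(\alpha)\ge R-R'>0$. This proves the lower bound on $G$. The infimum in \eqref{eq:legendre} is therefore attained within $O(|T|/\tau)$ of $s$, where the expansion applies.
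\end{IEEEproof}

We shall use the following result \cite[Theorem~1(ii) of the arXiv version]{AWrc}. If $(P,W)$ is nonsingular and $R=\partial_\rho E_0(\rho,P)$ with $0<\rho<1$, then i.i.d.\ random codes have error probability at most $Kn^{-(1+\rho)/2}e^{-n(E_0(\rho,P)-\rho R)}$. At a regular rate this gives
\begin{equation}\label{eq:rc}
\Pe(n,R)\le Kn^{-(1+\rho)/2}e^{-nE}.
\end{equation}
This proves Theorem~\ref{thm:ach} when $\beta=0$. For the rest of this section, $\beta>0$.

\subsection{Conventions for both main proofs}
After $t$ channel uses, $\tau=n-t$ remain. We put
\[
\epsilon=\tau^{-1/40},\qquad\text{so that}\quad \sum_\tau\epsilon/\tau<\infty\quad\text{and}\quad\epsilon^{10}\tau=\tau^{3/4}.
\]
The \emph{private} state of a strategy is $Z=\sum_{i\le t}\iota(x_i,y_i)$. The \emph{public} state consists of three functions of $y^t$: a threshold $\zeta$, an estimate $\mu$ of $Z-\zeta$, and a correction $\xi$ to a nominal variance. The corrected variance is $\Sigma$. We put
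\[
N=Z-\zeta-\mu,\qquad\theta=N/\Sigma,\qquad\chi=\xi/\tau ,
\]
and $\phi$ will be a constant multiple of $\mu/\tau$, up to a factor $1+O(\epsilon)$.

The state is \emph{in the window} if $\tau>\tau_0$ and $\max\{|\theta|,|\phi|,|\chi|\}\le\epsilon^4$. Here $\tau_0$ is a large constant. The constants in our Taylor expansions do not depend on $\tau_0$, so $\epsilon$ may be assumed small compared with them. In the window we will have $\epsilon^2\tau/2\le\Sigma\le K\tau$, and the increments of $Z,\zeta,\mu,\xi,\Sigma$ will be bounded. Hence the above maximum is at most $2\epsilon^4$ at the first exit.

The symbol $\Delta$ denotes the increment over one channel use. Two expansions are used repeatedly. First,
\begin{equation}\label{eq:gauss}
\Delta\Big(\!-\frac{N^2}{2\Sigma}\Big)=-\theta\,\Delta N+\frac{\theta^2}{2}\Delta\Sigma-\frac{(\Delta N)^2}{2\Sigma}+O\big((|\theta|+\Sigma^{-1/2})^3\big).
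\end{equation}
Second, if $\Delta\xi=\bar v-2\chi$ with $\bar v$ bounded, then
\begin{equation}\label{eq:xi}
\Delta\Big(\frac{\epsilon^2\xi^2}{2\tau}\Big)=\epsilon^2\chi\Delta\xi+\tfrac{21}{40}\epsilon^2\chi^2+O(\epsilon^2/\tau)\le\epsilon^2\chi\bar v-\epsilon^2\chi^2+O(\epsilon^2/\tau).
\end{equation}

\subsection{The code}
Each message receives an independent copy of the randomized strategy described below. For fixed $y^t$, let $\nu_t$ be the law of the strategy's randomization, reweighted by $V^t(y^t)/q^t(y^t)$. We add to $Z$ an initial dither, uniform on $[0,1]$, so that $Z$ has a density under $\nu_t$.

At some time the strategy \emph{retires} into a class, and from then on it draws its inputs i.i.d.\ from some $P_\alpha$. Lemma~\ref{lem:ach} in the Appendix bounds the error probability by a sum over the classes. Put
\[
\bar\Sigma_\tau=(u^2-\gamma^2+\epsilon^2)\tau,\qquad \Sigma=\bar\Sigma_\tau+\xi,\qquad\phi=\frac{\mu}{(S+\epsilon)\tau}.
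\]
We shall maintain the \emph{envelope property}: on the event that the strategy has not retired before time $t$, the $\nu_t$-density of $Z$ is at most
\begin{equation}\label{eq:env}
\Sigma^{-1/2}\exp\Big(s\zeta-\frac{N^2}{2\Sigma}\Big).
\end{equation}

\emph{Initial phase.} For the first $t_0=\lfloor c\,\bar\Sigma_n\rfloor$ uses, the inputs are i.i.d.\ with law $P$. The constant $c$ is small, and in particular $t_0\le n/2$. Then $\nu_{t_0}$ is a probability measure under which the inputs are independent, each with the conditional law of $X$ given $Y=y_i$.

Since $\gamma>0$, some output $y^\circ$ has $\mathrm{Var}(\iota|Y=y^\circ)>0$. Let $\mu^\circ=\sum_{i\le t_0}\E[\iota|Y=y_i]$. Call $y^{t_0}$ \emph{typical} if $y^\circ$ occurs at least $q(y^\circ)t_0/2$ times and $|\mu^\circ|\le\sqrt{t_0}\log n$. By Hoeffding's inequality, the $q^{t_0}$-probability of being atypical is smaller than any power of $n$.

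For typical $y^{t_0}$, the density of $Z$ at $z$ is at most
\[
Kt_0^{-1/2}\exp\big(-(z-\mu^\circ)^2/(K_1t_0)\big),
\]
with $K_1$ independent of $c$. To see this, split the centered sum into two independent parts that share the occurrences of $y^\circ$ evenly. If the whole sum lies in $[z-1,z]$, one part has absolute value at least $(|z-\mu^\circ|-1)/2$. Hoeffding's inequality bounds the probability of this. The other part lies in any given unit interval with probability $O(t_0^{-1/2})$, by the Berry--Esseen theorem.

Take $c\le1/K_1$. Since $\bar\Sigma_{n-t_0}\ge\bar\Sigma_n/2$, the envelope property holds at time $t_0$ with $\xi=0$, $\zeta$ a constant, and $\mu=\mu^\circ-\zeta$. For large $n$ we also have $|\phi|\le\epsilon^4$. If $y^{t_0}$ is atypical, or if $|\theta|>\epsilon^4$, the strategy retires into class $0$ with $\alpha=s$.

\emph{Main phase.} Define $u_\tau>0$ by $u_\tau^2-\gamma^2=\bar\Sigma_\tau-\bar\Sigma_{\tau-1}+\epsilon^3$, so that $u_\tau=u+O(\epsilon^2)$. Let
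\[
m=f+g+u_\tau\frac f\beta,\qquad p=\Big(u_\tau+\frac{\beta}{1-s}\Big)\frac f\beta .
\]
Both $m-\E[\iota|Y]$ and $p$ lie in $\F$ and have mean zero. So there are zero-mean functions $k_1,k_2$ on $\X_s$, bounded uniformly in $\tau$, with
\[
\E[\iota+k_1(X)|Y]=m(Y),\qquad\E[k_2(X)|Y]=p(Y).
\]
While its state is in the window, the strategy draws its next input from
\begin{equation}\label{eq:control}
P(x)\big(1+\theta k_1(x)+\phi k_2(x)\big).
\end{equation}
The term in $\theta$ discloses the private noise. The term in $\phi$ retunes the input distribution.

Define functions of $y$ by
\[
v=\E[\iota^2+2\iota k_1|Y]-m^2,\qquad r=\E[\iota k_2|Y]-mp .
\]
We have
\begin{gather*}
\E\iota^2=\gamma^2+\beta^2+\sigma^2+2\E[\omega f],\qquad \E m^2=(\beta+u_\tau)^2+\sigma^2,\\
\E[\iota k_1]=\E[f(m-\iota)]=u_\tau\beta-\E[\omega f],\qquad \E[\iota k_2]=\E[fp].
\end{gather*}
It follows that
\begin{equation}\label{eq:means}
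\E v=\gamma^2-u_\tau^2,\qquad \E r=-u_\tau\Big(u_\tau+\frac\beta{1-s}\Big).
\end{equation}
On output $y$, with all functions evaluated at $y$ and $\bar v=v-\E v$, the public state is updated by
\begin{align*}
s\,\Delta\zeta&=\phi p-\tfrac12\phi^2p^2+\epsilon^3(\phi^2+\chi^2+1/\Sigma),\\
\Delta(\zeta+\mu)&=m+\phi r,\\
\Delta\xi&=\bar v-2\chi .
\end{align*}
By \eqref{eq:means}, $\Delta\Sigma=v+\epsilon^3-2\chi$.

When its state first leaves the window, the strategy retires into class $(\tau,j)$, where $j=\lfloor N\rfloor$. It then uses $\alpha=s-(j+\mu)/(J\tau)$. Note that $|j|\le\tau$ and $\alpha=s+O(\epsilon^4)$.

\subsection{Two one-step estimates}

\begin{lemma}\label{lem:env}
The main phase preserves the envelope property.
\end{lemma}
\begin{IEEEproof}
Fix the output $y$ and a point $z$. Compute $\theta$ from $Z=z$ and the old public state. The new density at $z$ vanishes unless $|\theta|\le2\epsilon^4$, so assume this. Put $\eta^2=\theta^2+\phi^2+\chi^2+1/\Sigma$. Then $\eta=O(\epsilon^4)$.

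A strategy that arrives at $z$ through the input $x$ comes from $z-\iota(x,y)$. Also, $P(x)V(y|x)/q(y)$ is the conditional law of $X$ given $Y=y$. So the new density at $z$, divided by the old envelope at $z$, is at most
\[
\E\Big[\big(1+(\theta-\iota/\Sigma)k_1+\phi k_2\big)\exp\big(\theta\iota-\iota^2/(2\Sigma)\big)\,\Big|\,Y=y\Big].
\]
The logarithm of this expression is
\[
\theta m+\phi p+\tfrac12\theta^2v+\theta\phi r-\tfrac12\phi^2p^2-\frac{v+m^2}{2\Sigma}+O(\eta^3).
\]
By \eqref{eq:gauss}, the logarithm of the new envelope at $z$ over the old one is
\[
s\Delta\zeta+\theta(m+\phi r)+\tfrac12\theta^2\Delta\Sigma-\frac{\Delta\Sigma+m^2}{2\Sigma}+O(\eta^3).
\]
The second quantity exceeds the first by at least $\frac12\epsilon^3\eta^2-K\eta^3\ge0$.
\end{IEEEproof}

Define the public potential $\Psi$ by
\[
s\log\Psi=s\zeta-\frac{\mu^2}{2(S+\epsilon)\tau}+\frac{\epsilon^2\xi^2}{2\tau}-\frac\Gamma2\log\tau .
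\]

\begin{lemma}\label{lem:pot}
If $\tau>\tau_0$ and $|\phi|,|\chi|\le\epsilon^4$, and the next output has law $q$, then $\E e^{\Delta\log\Psi}\le e^{K\epsilon/\tau}$.
\end{lemma}
\begin{IEEEproof}
We have $\Delta\mu=m+\phi(r-p/s)+O(\phi^2+\chi^2+1/\tau)$ and $\epsilon^3/\Sigma\le2\epsilon/\tau$. The quantity $(S+\epsilon)\tau$ decreases by at least $S+\epsilon/2$ in one step. Apply \eqref{eq:gauss} to the term in $\mu$, and use \eqref{eq:xi}. This gives
\begin{align*}
s\Delta\log\Psi\le{}&\phi(p-m)+\epsilon^2\chi\bar v-\frac{\phi^2}2\Big(p^2+2r-\frac{2p}s+S+\frac\epsilon2\Big)-\epsilon^2\chi^2\\
&+\frac1{2\tau}\Big(\Gamma-\frac{m^2}S\Big)+O\big(\epsilon^3\phi^2+\epsilon^3\chi^2+\epsilon/\tau\big).
\end{align*}
The first two terms have mean zero, and $\E m^2=\Gamma S+O(\epsilon^2)$. Expanding the exponential to second order, we obtain
\begin{align*}
s\log\E e^{\Delta\log\Psi}\le{}&\frac{\phi^2}2\Big[\frac{\E(p-m)^2}s-\E p^2-2\E r-S\Big]-\frac\epsilon4\phi^2-\epsilon^2\chi^2\\
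&+O\big(\epsilon^2|\phi\chi|+\epsilon^3\phi^2+\epsilon^3\chi^2+\epsilon/\tau\big).
\end{align*}
Now $p-m=sf/(1-s)-g$. By \eqref{eq:means}, the bracket equals
\[
\frac{s\beta^2}{(1-s)^2}+\frac{\sigma^2}s+u_\tau^2-\frac{\beta^2}{(1-s)^2}-S=u_\tau^2-u^2=O(\epsilon^2).
\]
The two negative terms absorb everything except $O(\epsilon/\tau)$.
\end{IEEEproof}

\subsection{Completion of the proof}
Set $\Psi=0$ for atypical $y^{t_0}$, and at all times after $|\phi|$ or $|\chi|$ has first exceeded $\epsilon^4$. At time $t_0$ we have $\Psi\le Kn^{-\Gamma/(2s)}$. Since $\sum\epsilon/\tau<\infty$, Lemma~\ref{lem:pot} shows that under i.i.d.\ outputs with law $q$,
\begin{equation}\label{eq:Epsi}
\E\Psi\le Kn^{-\Gamma/(2s)}\qquad\text{for all }\tau\in[\tau_0,n-t_0].
\end{equation}

Apply Lemma~\ref{lem:ach} with weight $1/2$ for class $0$ and weight $\tau^{-3}$ for class $(\tau,j)$. For typical $y^{t_0}$, class $0$ has $\nu_{t_0}$-mass at most $Ke^{-\epsilon^8\Sigma/2}\le Ke^{-n^{3/4}/K}$. Hence the total contribution of class $0$ is smaller than any power of $n$.

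Consider a nonempty class $(\tau,j)$. Put $T=j+\mu$, evaluate $\theta$ at $N=j$, and let $\eta^2=\theta^2+\phi^2+\chi^2$. By \eqref{eq:env}, the quantity $B$ of Lemma~\ref{lem:ach} satisfies
\[
B\le K\exp\Big(\alpha\zeta-\frac{j^2}{2\Sigma}+(\alpha-s)T\Big).
\]
Since $\alpha-s=-T/(J\tau)=O(\eta)$, Lemma~\ref{lem:local}(iii) gives
\[
(Be^{\tau G(\alpha)})^{1/\alpha}\le K\tau^{\Gamma/(2s)}\,\Psi\,\exp\Big(-\frac{H}{2s}+K\tau\eta^3\Big),
\]
where
\[
H=\frac{j^2}\Sigma+\frac{(j+\mu)^2}{J\tau}-\frac{\mu^2}{(S+\epsilon)\tau}+\frac{\epsilon^2\xi^2}\tau .
\]
Completing the square in $j$ gives
\[
H\ge\Sigma\Big(\theta+\frac\mu{\Sigma+J\tau}\Big)^2+\mu^2\Big(\frac1{\Sigma+J\tau}-\frac1{(S+\epsilon)\tau}\Big)+\epsilon^2\tau\chi^2\ge\frac{\epsilon^2\tau\eta^2}K .
\]
The last step uses $\Sigma\ge\epsilon^2\tau/2$ and $\Sigma+J\tau=(S+O(\epsilon^2))\tau$.

We always have $\eta=O(\epsilon^4)$, and $\eta\ge\epsilon^4/2$ unless $\tau=\tau_0$. In either case
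\[
(Be^{\tau G(\alpha)})^{1/\alpha}\le K\tau^{\Gamma/(2s)}e^{-\tau^{3/4}/K}\,\Psi .
\]
Multiply by $\tau^3$, take expectations using \eqref{eq:Epsi}, and sum over $|j|\le\tau$ and $\tau\ge\tau_0$. The series converges, so $e^{nE}\Pfb(n,R)\le Kn^{-\Gamma/(2s)}$. Since $1/s=1+\rho$, the theorem follows.\hfill\IEEEQEDopen

\section{Proof of Theorem~\ref{thm:conv}}
\label{sec:conv}

We keep the conventions of Section~\ref{sec:ach}-B, without the dither. The public state is now defined anew. It serves to build the function $\lambda$ of Lemma~\ref{lem:conv} in the Appendix, and it does not depend on the code.

\subsection{Choice of parameters}
Suppose first that $\beta>0$. Put
\[
\kappa=\frac\beta{\beta+u},\qquad a'=\kappa S,\qquad a=J-a',\qquad m=f+\kappa g,\qquad p=p^*,
\]
and let $d_1=\iota-m$, $d_2=(1-s)p-m$ and $b=\E d_1^2$. Both $d_1$ and $d_2$ have zero conditional mean given $X$. From $\Gamma S=(\beta+u)^2+\sigma^2$ we get $\E m^2=\kappa^2\Gamma S$ and
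\[
a=(1-\kappa)S-(u^2-\gamma^2),\qquad b=\gamma^2+(1-\kappa)^2\sigma^2=(1-\kappa)^2\Gamma S-(u^2-\gamma^2).
\]
By \eqref{eq:foc}, $(1-\kappa)\Gamma\ge1$, with equality unless $u=\gamma$. In both cases $b=(1-\kappa)\Gamma a$. Since $b\ge\gamma^2>0$,
\begin{equation}\label{eq:dual}
0<a\le b,\qquad a+a'=J,\qquad\frac ba+\frac{\E m^2}{a'}=\Gamma .
\end{equation}

Using \eqref{eq:solve}, choose functions $v,r,p_1,p_2$ of $y$, in this order, such that for all $x\in\X_s$,
\begin{equation}\label{eq:equalize}
\begin{aligned}
\E[d_1^2+v-a\mid X=x]&=b-a,\\
\E[r+p-d_1d_2\mid X=x]&=a-b,\\
\E[d_2^2+2p_1-2r-(1-s)\E p^2-a'\mid X=x]&=b-a,\\
\E[\Gamma+2p_2-d_1^2/a-m^2/a'\mid X=x]&=0 .
\end{aligned}
\end{equation}
We claim that $v$, $p_1$ and $p_2$ have mean zero. For $v$ this is the definition of $b$, and for $p_2$ it is \eqref{eq:dual}. For $p_1$, the second line gives $\E r=a-b+\E[d_1d_2]$. The third line then gives
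\[
2\E p_1=a+a'-\E(d_1-d_2)^2+(1-s)\E p^2,
\]
which vanishes by \eqref{eq:Jid}.

If $\beta=0$, take $m=p=r=p_1=0$ and $a=b=\E\iota^2=\gamma^2+\sigma^2\le J$. Define $v$ and $p_2$ by the first and last lines of \eqref{eq:equalize}, without the term $m^2/a'$. Then $\mu$ stays at zero. What follows holds with $\phi=0$ and all terms involving $a'$ omitted.

\subsection{A submartingale}
Put $\bar\tau=(1-\epsilon)\tau$, $\Sigma=a\bar\tau+\xi$ and $\phi=\mu/(a'\bar\tau)$. Start from $\mu=\xi=0$ and $\zeta=\zeta_0$, where $|\zeta_0|\le\sqrt n$ will be chosen later. On an output $y$ with $q(y)>0$, update the public state by
\begin{gather*}
\Delta\mu=m+\phi r,\qquad\Delta\xi=v-2\chi,\qquad\Delta\zeta=h(y)-\log\E e^{h(Y)},\\
\text{where}\quad h=\phi p+\frac{\epsilon^2\chi v+\phi^2p_1+p_2/\tau}{1-s}.
\end{gather*}
These rules apply for all $\tau>\tau_0$, inside the window or not. By construction,
\begin{equation}\label{eq:mass}
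\sum_{y^t}q^t(y^t)e^{\zeta(y^t)}=e^{\zeta_0}.
\end{equation}
Define $\Phi$ by
\[
\log\Phi=(1-s)\zeta-\frac{N^2}{2\Sigma}-\frac{\mu^2}{2a'\bar\tau}-\frac{\epsilon^2\xi^2}{2\tau}-\frac\Gamma2\log\tau .
\]

\begin{lemma}\label{lem:sub}
If the state is in the window, then for every $x\in\X$,
\[
\sum_{y:V(y|x)>0}V(y|x)\,e^{\Delta\log\Phi}\ge e^{-K\epsilon/\tau}.
\]
\end{lemma}
\begin{IEEEproof}
Let $\eta^2=\theta^2+\phi^2+\chi^2+1/\tau$, so that $\eta=O(\epsilon^4)$. Let $\mathcal E$ denote any term of size
\[
O\big(\epsilon^2|\chi|(|\theta|+|\phi|)+\epsilon^4(\theta^2+\phi^2+\chi^2)+\epsilon/\tau\big).
\]
This includes $O(\eta^3)$. Since $p,v,p_1,p_2$ have mean zero,
\[
\Delta\zeta=h-\tfrac12\phi^2\E p^2+\mathcal E,\qquad \Delta N=d_1-\phi(r+p)+O(\epsilon^2|\chi|+\eta^2).
\]
Also $\Delta\bar\tau\ge-1+\epsilon/2$. Apply \eqref{eq:gauss} to the terms in $N$ and in $\mu$, and use \eqref{eq:xi}. The two occurrences of $\epsilon^2\chi v$ cancel, and we obtain
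\begin{align*}
\Delta\log\Phi\ge{}&-\theta d_1+\phi d_2+\frac{\theta^2}2(v-a)+\theta\phi(r+p)+\frac{\phi^2}2\big(2p_1-2r-(1-s)\E p^2-a'\big)\\
&+\frac1{2\tau}\Big(\Gamma+2p_2-\frac{d_1^2}a-\frac{m^2}{a'}\Big)+\frac\epsilon4(a\theta^2+a'\phi^2)+\epsilon^2\chi^2+\mathcal E .
\end{align*}
If $x\notin\X_s$, the claim follows because $\sum_yV(y|x)>1$ and the right side is $O(\eta)$.

If $x\in\X_s$, the term $-\theta d_1+\phi d_2$ has mean zero under $V(\cdot|x)$. Expand the exponential to second order and use \eqref{eq:equalize}. This gives
\[
\log\sum_yV(y|x)e^{\Delta\log\Phi}\ge\frac{b-a}2(\theta-\phi)^2+\frac\epsilon4(a\theta^2+a'\phi^2)+\epsilon^2\chi^2+\mathcal E .
\]
The first term is nonnegative by \eqref{eq:dual}. The next two absorb all of $\mathcal E$ except $O(\epsilon/\tau)$.
\end{IEEEproof}

\subsection{Completion of the proof}
Let $Q_\tau$ be the distribution of Lemma~\ref{lem:coarse} in the Appendix, and define
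\[
\lambda(y^n)=e^{n(R-E)}\sum_{\tau=\tau_0}^n\tau^{-2}\,q^{n-\tau}(y^{n-\tau})\,e^{\zeta(y^{n-\tau})}\,Q_\tau(y_{n-\tau+1},\dots,y_n).
\]
Terms with $q^{n-\tau}(y^{n-\tau})=0$ are read as zero. By \eqref{eq:mass}, $\sum\lambda\le e^{n(R-E)+\zeta_0}$.

Fix any strategy. For large $n$ its initial state is in the window, with $\Phi\ge e^{(1-s)\zeta_0}n^{-\Gamma/2}/K$. Follow the paths with $V^t>0$, and stop each one when its state first leaves the window. Lemma~\ref{lem:sub} gives
\begin{equation}\label{eq:stopped}
\sum_{\text{stopped }y^t}V^t(y^t)\,\Phi(y^t)\ge K^{-1}e^{(1-s)\zeta_0}n^{-\Gamma/2}.
\end{equation}

Consider a stopped path. Put $T=Z-\zeta=N+\mu$ and $\eta^2=\theta^2+\phi^2+\chi^2$. We have $\Sigma\le a(1-\epsilon/2)\tau$, and $N^2/a+\mu^2/a'\ge T^2/J$ by the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{eq:exit}
\log\Phi\le(1-s)\zeta-\frac{T^2}{2J\tau}-\frac{\epsilon^2\tau\eta^2}K .
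\end{equation}
Keep only the term of $\lambda$ that corresponds to this $\tau$. By \eqref{eq:tilt}, the sum of $e^{nE}\min\{W^n,\lambda\}$ over all continuations of $y^t$ is at least
\[
\tau^{-2}V^t(y^t)\,e^{(1-s)\zeta}\sum\min\big\{e^{(1-s)T+\tau E}W^\tau,\ e^{-sT+\tau R}Q_\tau\big\}.
\]
By Lemma~\ref{lem:coarse} and \eqref{eq:legendre}, this is at least
\[
V^t(y^t)\exp\Big((1-s)\zeta-\frac{T^2}{2J\tau}-K\tau\eta^3-K\tau^{2/3}\log\tau\Big).
\]
We have $\eta=O(\epsilon^4)$, and either $\tau=\tau_0$ or $\epsilon^2\tau\eta^2\ge\tau^{3/4}$. In both cases \eqref{eq:exit} shows that the last display is at least $V^t(y^t)\Phi(y^t)/K$.

Sum over the stopped paths using \eqref{eq:stopped}, and apply Lemma~\ref{lem:conv}. This gives
\begin{equation}\label{eq:final}
e^{nE}\Pfb(n,R)\ge K_2^{-1}e^{(1-s)\zeta_0}n^{-\Gamma/2}-e^{\zeta_0},
\end{equation}
where $K_2$ does not depend on $\zeta_0$. Choose $e^{s\zeta_0}=n^{-\Gamma/2}/(2K_2)$. The right side is then $e^{\zeta_0}=(2K_2)^{-1/s}n^{-\Gamma/(2s)}$.\hfill\IEEEQEDopen

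\section{Proof of Theorem~\ref{thm:gain}}
\label{sec:gain}

By \eqref{eq:tilt}, $D(V(\cdot|x)\|q)=R+s\E[\iota|X=x]$ for $x\in\X_s$. These numbers are all equal exactly when $f=0$. In view of Theorems~\ref{thm:ach} and~\ref{thm:conv} and \eqref{eq:rc}, it remains to establish the benchmark
\begin{equation}\label{eq:nofb}
\Pe(n,R)\ge K^{-1}n^{-1/(2s)}e^{-nE}.
\end{equation}
For constant-composition codes, bounds of this kind are in~\cite{AWsp,Nak3}. We need one for arbitrary codes, and we obtain it with a weighted net of output distributions, as in~\cite{TT}. Fix a small $\delta>0$.

\emph{Types far from $P$.} For an input distribution $P'$, let
\[
\Xi(P')=\min_{V'\ll W}\max\{D(V'\|W|P')-E,\ I(P';V')-R\}.
\]
By the minimax theorem, $\Xi(P')$ is the maximum over $\alpha\in[0,1]$ of the continuous function
\[
\min_{V'}\big[\alpha(D(V'\|W|P')-E)+(1-\alpha)(I(P';V')-R)\big].
\]
For $0<\alpha<1$, take $V'$ to be $V_\alpha$ with its rows normalized. The bracket then equals
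\[
-G(\alpha)-\sum_xP'(x)\log\sum_yV_\alpha(y|x)-(1-\alpha)D(P'V'\|q_\alpha).
\]
By Lemma~\ref{lem:local}(iii), \eqref{eq:kkt} and (R2), it follows that $\Xi(P')<0$ for $P'\ne P$. By continuity there is $c>0$ with $\Xi(P')\le-c$ whenever $\|P'-P\|\ge\delta$.

Suppose that at least half of the codewords have such types. Then some type $P'$ among them is shared by at least $M/(2(n+1)^{|\X|})$ codewords. The classical sphere-packing bound \cite[Theorem~10.3]{CK} says that the error exponent of such a subcode is at most $\min\{D(V'\|W|P'):I(P';V')\le R-c\}+o(1)$, uniformly in $P'$. This is at most $E-c+o(1)$, which is stronger than \eqref{eq:nofb}.

\emph{Types near $P$.} Otherwise, apply Lemma~\ref{lem:conv} to the codewords whose types are within $\delta$ of $P$. Let $\hat q_\phi\propto qe^{\phi p^*}$ and $w_j=1/(4+4j^2)$. For $|\zeta_0|\le\sqrt n$, take
\[
\lambda=e^{n(R-E)+\zeta_0}\sum_{j\in\mathbb Z}w_j\,\hat q^{\,n}_{j/\sqrt n}.
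\]
Fix one of these codewords, of type $P'$. With $\ell=\log(\hat q_\phi/q)$, define
\[
\Lambda(h)=\sum_xP'(x)\log\sum_yV(y|x)\exp\{(1-s)\ell(y)+h(\iota(x,y)-\ell(y))\}.
\]
Put
\[
U=\E\,\mathrm{Var}(\iota|X),\qquad c_0=\E[\iota(\omega+g/s)],\qquad\bar\mu=\sum_{x\in\X_s}P'(x)\E[\iota|X=x]=O(\delta).
\]
Here $U>0$. Otherwise, summing the first identity in \eqref{eq:tilt} over $y$ would give $\iota\equiv E/(1-s)$, contradicting $\E\iota=0$.

For $\phi,h=O(\delta)$, the inputs outside $\X_s$ contribute nonnegative amounts to $\Lambda$. A Taylor expansion and \eqref{eq:Jid} give, with $h_1=h+\phi$,
\[
\Lambda(h)\ge\tfrac12J\phi^2+h_1(\bar\mu-c_0\phi)+\tfrac12Uh_1^2-K\delta(\phi^2+h_1^2).
\]
Fix a constant $c_1\ne0$ with $(c_1-c_0)^2<JU$. Choose $\phi=j/\sqrt n$ with $|\bar\mu-c_1\phi|\le|c_1|/\sqrt n$. For small $\delta$, positive definiteness gives $\Lambda(h)\ge(\phi^2+h^2)/K-K/n$.

Since $\Lambda'(0)=O(\delta)$ and $\Lambda''\ge U/2$ near zero, some $h=O(\delta)$ satisfies $n\Lambda'(h)=\zeta_0$. Under the correspondingly tilted product law, $\sum_i(\iota(x_i,Y_i)-\ell(Y_i))$ has mean $\zeta_0$ and variance of order $n$. By the Berry--Esseen theorem, it lies within a sufficiently large constant of $\zeta_0$ with probability at least $n^{-1/2}/K$. Using \eqref{eq:tilt}, we get
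\[
e^{nE}\sum\min\{W^n,\lambda\}\ge\frac{w_j}{K\sqrt n}\,e^{n\Lambda(h)+(1-s-h)\zeta_0}\ge\frac{w_je^{j^2/K}}{K\sqrt n}\,e^{(1-s)\zeta_0}\ge\frac{e^{(1-s)\zeta_0}}{K\sqrt n}.
\]
We thus obtain \eqref{eq:final} for $\Pe$ with $\Gamma=1$, up to a constant factor. Choosing $\zeta_0$ as before proves \eqref{eq:nofb}.\hfill\IEEEQEDopen

\section{Proof of Theorem~\ref{thm:generic}}
\label{sec:generic}

We may assume that $W$ is positive and has distinct rows. Then $E_0(\rho)>0$ for $\rho>0$, so $|\X_s|\ge2$. It follows that $\gamma>0$ whenever (R2) holds.

\emph{Step 1: for each $s$, (R2) holds for almost every $W$.} For nonempty $A\subset\X$, let $q^A$ and $\psi^A$ be $q_s$ and $\psi(s)$ for the subchannel with input set $A$. For $x\notin A$, consider the equation
\[
\sum_yW(y|x)^sq^A(y)^{1-s}=e^{-\psi^A}.
\]
Given the rows in $A$, it confines row $x$ to a level set of a strictly concave function. So almost every $W$ satisfies none of these finitely many equations.

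For such a $W$, choose an optimal $P_s$ with minimal support $A$. Then $q_s=q^A$, and hence $\X_s=A$. If the rows $V_s(\cdot|x)$, $x\in A$, were linearly dependent, we could move $P_s$ along the dependence until a coordinate vanished. This would preserve $P_sV_s=q_s$, and hence optimality, contradicting minimality.

\emph{Step 2: the pairs $(s,W)$ for which (R2) holds and $\beta=0$ form a null set.} Fix $A=\X_s$. If $\beta=0$, the divergences $D(V(\cdot|x)\|q)$, $x\in A$, are equal. So $P$ achieves the capacity of the channel $V$ with input set $A$.

Let $\mathcal O$ be the open set of positive channels on $A\times\Y$ that have independent rows and a capacity-achieving input distribution of full support. On $\mathcal O$, the capacity-achieving output distribution $q$ is a smooth function of $V$. The rows of $W$ in $A$ are the normalizations of $V^{1/s}q^{1-1/s}$, so they are a smooth function of $(s,V)$.

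The normalizing constant is $e^{\psi(s)/s}$ for every row. Hence, for two fixed distinct $x,x'\in A$,
\begin{equation}\label{eq:expsum}
\sum_yq(y)\Big(\frac{V(y|x)}{q(y)}\Big)^{1/s}=\sum_yq(y)\Big(\frac{V(y|x')}{q(y)}\Big)^{1/s}.
\end{equation}
Both sides are exponential sums in $1/s$. For a given $V$, \eqref{eq:expsum} therefore has finitely many solutions $s$, unless the two likelihood ratios have the same law under $q$. In that case neither ratio is constant, because the rows are distinct. Let $B$ and $B'$ be the proper subsets of $\Y$ on which they attain their maxima. Then $V(B|x)=V(B'|x')$, which confines $V$ to finitely many hyperplanes.

So the pairs $(s,V)$ satisfying \eqref{eq:expsum} form a null set in $(0,1)\times\mathcal O$. A smooth map between spaces of equal dimension preserves null sets, which completes this step.

\emph{Step 3: from $\rho$ to $R$.} By Fubini's theorem, almost every $W$ satisfies (R2) and $\beta>0$ for almost every $\rho\in(0,1)$. Fix such a $W$. Since $\Esp$ is convex, the maximizer $\rho$ is unique for all but countably many $R\in(\Rcr,C)$, and it then lies in $(0,1]$.

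Let $L$ bound $|\partial_\rho^2E_0(\rho,P)|$ for $0\le\rho\le2$ and all $P$. If $\rho\in(0,1]$ is a maximizer for $R$, then for $\rho'\in[0,2]$,
\[
-\tfrac12L(\rho'-\rho)^2\le E_0(\rho')-E_0(\rho)-R(\rho'-\rho)\le0 .
\]
These inequalities show that $\rho$ determines $R$. Adding them for two pairs $(\rho,R)$ and $(\rho',R')$ gives $|R-R'|\le L|\rho-\rho'|$. Hence null sets of $\rho$ correspond to null sets of $R$.

Where (R2) holds, $E_0$ is analytic and $E_0''=-s^3J$. At a maximizer, $J\ge0$. The rates at which $J=0$ are critical values of $E_0'$, and they form a null set by Sard's theorem. Thus almost every $R\in(\Rcr,C)$ is regular and has $\beta>0$.

Finally, the set of remaining rates is first-order definable, with the entries of $W$ as parameters, in the real field with exponentiation. By Wilkie's theorem~\cite{Wilkie}, every such subset of $\mathbb R$ is a finite union of points and intervals. Being null, this set is finite.\hfill\IEEEQEDopen

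\appendix

Throughout the Appendix, $R$ is regular. The first lemma is a form of Gallager's bound in which different groups of messages use different parameters.

\begin{lemma}[Achievability]\label{lem:ach}
Consider a randomized strategy with inputs in $\X_s$. Suppose that, on the basis of the past, it retires into one of countably many classes. Class $j$ is entered at a fixed time $t_j$, after which the inputs are i.i.d.\ with law $P_{\alpha_j}$. Here $\alpha_j$ is a function of $y^{t_j}$ with values in a fixed small neighborhood of $s$. Let
\[
B_j=\int_{\mathrm{class}\ j}e^{(\alpha_j-s)Z}\,d\nu_{t_j},
\]
where $Z$ is evaluated at time $t_j$ and may include a dither in $[0,1]$. If $w_j>0$ and $\sum_jw_j\le1$, then
\[
e^{nE}\Pfb(n,R)\le K\sum_jw_j^{-1}\,\E\Big[\big(B_je^{(n-t_j)G(\alpha_j)}\big)^{1/\alpha_j}\Big],
\]
where the expectation is over i.i.d.\ outputs with law $q$.
\end{lemma}
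\begin{IEEEproof}
A dither changes $B_j$ by a bounded factor, so we omit it. Draw $M$ independent copies of the strategy and use maximum-likelihood decoding. Fix $y^n$. By \eqref{eq:tilt}, message $l$ has likelihood $q^n(y^n)e^{n(R-E)+Z_l}$, where $Z_l=-\infty$ if the likelihood is zero. The output $y^n$ therefore contributes at most
\[
e^{-nE}q^n(y^n)\Big(\sum_le^{Z_l}-\max_le^{Z_l}\Big)=e^{-nE}q^n(y^n)\int e^z\big(\#\{l:Z_l\ge z\}-1\big)^+dz
\]
to the error probability. The count is binomial with some mean $H(z)$. So the positive part has expectation at most $\min\{H,H^2\}$.

Write $H=\sum_jH_j$ according to the classes. We claim that
\[
\min\{H,H^2\}\le2\sum_jw_j^{-1}\min\{H_j,H_j^2\}.
\]
Let $H'$ be the sum of those $H_j$ that are less than $1$. By the Cauchy--Schwarz inequality, $H'^2\le\sum_{H_j<1}H_j^2/w_j$. If $H=H'$, this proves the claim. Otherwise some $H_j$ is at least $1$, and the claim follows from $H'\le1+H'^2$.

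Since $e^{R+s\iota}=V/q$, Markov's inequality gives $H_j(z)\le2\tilde B_je^{-\alpha_jz}$, where
\[
\tilde B_j=B_j\prod_{i>t_j}\sum_xP_{\alpha_j}(x)e^{R+\alpha_j\iota(x,y_i)}.
\]
Because $\alpha_j$ stays in a compact subset of $(1/2,1)$, we get $\int e^z\min\{H_j,H_j^2\}\,dz\le K\tilde B_j^{1/\alpha_j}$. Finally, average over the outputs after time $t_j$, using
\[
\sum_yq(y)\Big(\sum_xP_\alpha(x)e^{R+\alpha\iota(x,y)}\Big)^{1/\alpha}=e^{G(\alpha)/\alpha}.
\]
Some deterministic code does at least as well as the ensemble average.
\end{IEEEproof}

The next lemma is a form of the meta-converse~\cite{PPV}.

\begin{lemma}[Converse]\label{lem:conv}
Consider a feedback code with $M$ messages, and let $W_l^n$ be the output law under message $l$. For every $\lambda:\Y^n\to[0,\infty)$, the average error probability is at least
\[
\min_l\sum_{y^n}\min\{W_l^n(y^n),\lambda(y^n)\}-\frac1M\sum_{y^n}\lambda(y^n).
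\]
\end{lemma}
\begin{IEEEproof}
For each $y^n$ we have $\sum_lW_l^n-\max_lW_l^n\ge\sum_l\min\{W_l^n,\lambda\}-\lambda$. Sum over $y^n$ and divide by $M$.
\end{IEEEproof}

The last lemma is the sphere-packing bound of Augustin and Nakibo\u{g}lu~\cite{Augustin,Nak1}, restated for a single strategy. We include a proof, based on their subblock method, because we need this form.

\begin{lemma}[Coarse converse]\label{lem:coarse}
For each $\tau\ge2$ there is a distribution $Q_\tau$ on $\Y^\tau$ such that, for every strategy and every real $T$,
\[
\log\sum_{y^\tau}\min\big\{e^{(1-s)T+\tau E}W^\tau,\ e^{-sT+\tau R}Q_\tau\big\}\ge\inf_{0<\alpha<1}[(\alpha-s)T+\tau G(\alpha)]-K\tau^{2/3}\log\tau .
\]
\end{lemma}
\begin{IEEEproof}
Put $A=(1-s)T+\tau E$ and $B=-sT+\tau R$. The infimum in the statement is
\[
I=\inf_\alpha[\alpha A+(1-\alpha)B-\tau\psi(\alpha)].
\]
Split the $\tau$ uses into $\lceil\tau^{2/3}\rceil$ blocks of length at most $\lceil\tau^{1/3}\rceil$. On a block of length $\ell$, let $Q'$ be the uniform mixture of $\hat q^{\,\ell}$ over all types $\hat q$ of length $\ell$. Then $Q'\ge(\ell+1)^{-|\Y|}\tilde q^{\,\ell}$ for every distribution $\tilde q$ on $\Y$. Let $Q_\tau$ be the product of these mixtures.

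Fix a block and the outputs that precede it, and let $W'$ be the law of the outputs in the block. For $0<\alpha<1$, take $\tilde q=q_\alpha$ and apply \eqref{eq:kkt} $\ell$ times. This gives
\[
\min_{\tilde P}[\alpha D(\tilde P\|W')+(1-\alpha)D(\tilde P\|Q')]=-\log\sum(W')^\alpha(Q')^{1-\alpha}\le\ell\psi(\alpha)+|\Y|\log(\ell+1).
\]
By the minimax theorem, a single $\tilde P\ll W'$ satisfies
\[
\max\Big\{D(\tilde P\|W')-\frac\ell\tau A,\ D(\tilde P\|Q')-\frac\ell\tau B\Big\}\le-\frac\ell\tau I+|\Y|\log(\ell+1).
\]

Concatenate these conditional laws into a law $\tilde P$ on $\Y^\tau$. Let $L_1=\log(\tilde P/W^\tau)-A$ and $L_2=\log(\tilde P/Q_\tau)-B$. Under $\tilde P$, each of them is at most $-I+K\tau^{2/3}\log\tau$ plus a martingale with one increment per block.

These increments have second moments $O(\ell^2)$. Indeed, $|\log W'|$ and $|\log Q'|$ are $O(\ell)$ on the support of $W'$, and the logarithm of any distribution on $\Y^\ell$ has second moment $O(\ell^2)$ under that distribution. So each martingale has expected absolute value $O(\tau^{2/3})$. By Jensen's inequality, the left side of the lemma is at least
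\[
-\E_{\tilde P}\max\{L_1,L_2\}\ge I-K\tau^{2/3}\log\tau .
\]
\end{IEEEproof}

\end{document}
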